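\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\begin{titlepage}
\begin{center}
\vspace*{.8in}
{\large\bf When Are Extremal 2D Black Holes Frozen?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1in}
\begin{abstract}
\noindent
The backreaction of a Hawking quantum is usually computed in the WKB
approximation, which fails near extremality, or in the Schwarzian theory, which
holds only there. We show that for the two-dimensional charged black hole the
self-gravitating particle model of Kraus and Wilczek can be solved with neither
approximation. We obtain the emission spectrum in closed form, greybody factor
included, for any mass and charge of the black hole and of the particle. The
tunneling, Hawking, Schwarzian and Schwinger rates are limits of this one
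expression. It vanishes when the remnant would be extremal or overcharged, so
the nonzero extremal temperature found by the tunneling method does not
survive. An extremal black hole radiates only particles whose charge exceeds
their mass.
\end{abstract}
\end{titlepage}

\section*{Introduction}

Hawking's calculation \cite{hawking} neglects the change that an emitted
quantum produces in the black hole. Near extremality this change cannot be
small \cite{preskill}. Kraus and Wilczek \cite{kw1,kw2} included it by solving
the gravitational constraints for one particle and using the wave functions of
that particle as the modes of a field. Their Hamiltonian is nonlocal, and they
treated it in the WKB approximation. This approach leads to the tunneling
factor $e^{\Delta S}$, where $\Delta S$ is the change in the entropy of the
black hole \cite{keski,massar,pw}; see \cite{recent} for recent work. Vagenas
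\cite{vagenas} found this factor for neutral massless quanta leaving the
two-dimensional charged black hole \cite{mny}, and inferred a nonzero
temperature in the extremal case.

The near-extremal regime has since been understood through the Schwarzian
theory of the $AdS_2$ throat \cite{mtv,sl2}. Brown, Iliesiu, Penington and
Usatyuk \cite{bipu} used it to obtain spectra that terminate at extremality.
Their method has been extended in several directions \cite{extensions}, and the
corresponding correction to the entropy of the two-dimensional black hole is
given in \cite{toni}. Bintanja, Kim and Kraus \cite{bkk} recently recovered the
tree-level and some one-loop Schwarzian results by solving the constraints, at
temperatures where the throat is weakly coupled. These Schwarzian results
require a long throat. At any distance from extremality one knows the exact
reflection coefficient of the two-dimensional black hole \cite{dvv,grs}, but
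only on a fixed background.

In this work we solve the wave equation of the self-gravitating particle on the
whole asymptotically flat geometry. The resulting spectrum, equation
(\ref{main}), contains the tunneling, fixed-background and Schwarzian rates as
limits and determines the crossovers between them. We know of no earlier
spectrum with this property. Exactly solvable wave equations for other
self-gravitating shells were used by Berezin \cite{berezin} to find bound state
masses.

Our results are exact within the model of \cite{kw1,kw2}. That is, we keep the
interaction of a quantum with its own gravitational and electric fields, and we
omit vacuum polarization and the interaction between different quanta. The
solutions of the wave equation serve as modes of a free Bose field, and all
incoming modes are in their vacuum. As in \cite{grs}, waves pass smoothly
through the singularity, so one incoming mode starts behind it. We will bound
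the effect of treating that mode differently.

\section*{Charged Black Hole}

We set $\hbar=1$ and couple a particle of mass $m$ and charge $q$ to dilaton
gravity:
\be
I=\frac12\int\!\sqrt{-G}\,e^{-2\phi}\Big[R+4(\nabla\phi)^2+4\lambda^2
-\frac12F^2\Big]-m\int\! d\tau+q\int\! A .
\label{action}
\ee
The black hole of mass $M$ and charge $Q$, with $M\geq|Q|$, has the line
element $ds^2=-g\,dt^2+g^{-1}dr^2$ and the dilaton
$x\equiv e^{-2\phi}=e^{2\lambda r}$, where
\be
x^2g=P(x)\equiv x^2-\frac{M}{\lambda}\,x+\frac{Q^2}{4\lambda^2}
=(x-\rho_+)(x-\rho_-).
\label{P}
\ee
The outer and inner horizons are at
\be
\rho_\pm=c\pm s,\qquad c=\frac{M}{2\lambda},\qquad
s=\frac{\sqrt{M^2-Q^2}}{2\lambda}.
\ee
Their entropies are $S_\pm=2\pi\rho_\pm$, and the Hawking temperature is
$T_H=\lambda s/\pi\rho_+$. The total mass and charge stay fixed during the
emission of a particle of energy $\omega$, so the geometry inside the particle
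has
\be
M'=M-\omega,\qquad Q'=Q-q .
\ee
A prime will always refer to this inner geometry.

To solve the constraints we use advanced coordinates, which are regular on the
future horizon:
\be
ds^2=-N^2g\,dv^2+2N\,dv\,dr,\qquad x=e^{2\lambda r},\qquad A=-\Phi\,dv .
\ee
For arbitrary $N(v,r)$ and $g(v,r)$ one has
$\sqrt{-G}R=-\partial_r[N^{-1}\partial_r(N^2g)]-2\partial_v\partial_r\ln N$.
We write the Maxwell term in first-order form, with $\mathcal Q$ the enclosed
charge. Up to total derivatives the Lagrangian density of the fields is then
\be
\lambda N\,\partial_r(x-xg)-\frac{N\mathcal Q^2}{2x}
+\Phi\,\partial_r\mathcal Q .
\label{density}
\ee
Away from the particle the constraints give (\ref{P}) or its primed version,
and (\ref{density}) vanishes. We have $N=1$ outside and $N\,dv=dv'$ inside,
where $v'$ is the inner advanced time. The surface terms at the two ends
contribute $-M\dot v+M'\dot v'$ to the Lagrangian, a dot being the derivative
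along the world line. At the particle, the last term of (\ref{density}) cancels
the coupling $q\int A$.

There remains the first term of (\ref{density}) at the particle. We evaluate it
in a thin layer across which the induced metric $\ell^2=w^2g-2w\dot r$ is
constant, where $w=N\dot v$ runs from $\dot v'$ to $\dot v$. Since
$g=\ell^2/w^2+2\dot r/w$, the result does not depend on the profile of the
layer:
\be
-\lambda x\int w\,dg=p\,\dot x+\ell K,\qquad
p=\ln\frac{\dot v}{\dot v'},\qquad
K=2\lambda x\ell\Big(\frac1{\dot v'}-\frac1{\dot v}\Big).
\ee
The same relation gives $\dot v'g'-\dot vg=\ell^2(1/\dot v'-1/\dot v)$, and
hence
\be
K^2=-4\lambda^2\big[P\,(e^p-1)+P'(e^{-p}-1)\big].
\ee
Together with the mass term, $\ell$ multiplies $K-m$. We square this
constraint, which admits the negative frequencies as it does for the
Klein--Gordon equation. With a multiplier $\Lambda$ and $\mu=m/2\lambda$, the
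reduced action is
\begin{align}
I&=\int\big(p\,\dot x-M\dot v+M'\dot v'-\Lambda C\big),\label{reduced}\\
C&=P(x)\,(e^{p}-1)+P'(x)\,(e^{-p}-1)+\mu^2 .\label{C}
\end{align}
Actions of this type, with two masses and two times, are known for shells in
four dimensions \cite{hajicek}.

The reduction can be checked directly. Varying $p$, $M$ and $M'$ gives
\be
\dot x=\Lambda(Pe^p-P'e^{-p}),\qquad
\dot v=\frac{\Lambda x}{\lambda}(e^p-1),\qquad
\dot v'=\frac{\Lambda x}{\lambda}(1-e^{-p}).
\label{eom}
\ee
These return $\dot v/\dot v'=e^p$, and on $C=0$ they give
$\ell^2=(\Lambda\mu/\lambda)^2$ from both sides. In proper time they also give
\be
\dot x^2+4\lambda^2P'=\frac{\lambda^2}{\mu^2}(P'-P+\mu^2)^2,\qquad
\dot x^2+4\lambda^2P=\frac{\lambda^2}{\mu^2}(P'-P-\mu^2)^2 .
\ee
The left sides are the squared normal derivatives of $x$. The normal derivative
therefore jumps by $2\lambda\mu=m$, which is the junction condition of
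(\ref{action}). For $m=0$ the outgoing branch of $C=0$ is $p=\ln(P'/P)$. In
neutral emission it has an imaginary part of magnitude $\pi$ between $\rho_+'$
and $\rho_+$, which yields the factor $e^{S_+'-S_+}$ of \cite{vagenas}.

The constraint is nonlocal in $x$, but it is only quadratic in $x$. In the
momentum representation, $x=i\partial_p$, it is an ordinary differential
equation of second order:
\be
\hat C\tilde\psi\equiv
\big[e^{p/2}P\,e^{p/2}+e^{-p/2}P'e^{-p/2}-P-P'+\mu^2\big]\tilde\psi(p)=0 .
\label{wave}
\ee
Any other Hermitian ordering of $x^2e^{\pm p}$ differs from this one by a real
multiple of $e^{\pm p}$. It can be absorbed in $Q^2$, $Q'^2$ and $\mu^2$, so the
ordering affects only the definition of the parameters. In order that $m$
remain the mass seen at infinity, we set $\mu^2=(m^2+\lambda^2)/4\lambda^2$ in
(\ref{wave}); equation (\ref{far}) below confirms this value. For $\omega>m$ we
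define
\be
\delta=\frac{\omega}{2\lambda}=c-c',\qquad
\nu=\frac{\sqrt{\omega^2-m^2}}{2\lambda},\qquad
\sigma=s+s',\qquad \eta=s-s' .
\ee

We now complete the square in $x$. Let
\be
D=4\sinh^2\frac p2,\qquad \bar x=\frac{c}{1-e^{-p}}+\frac{c'}{1-e^{p}} .
\ee
The sum of $e^p-1$ and $e^{-p}-1$ is $D$ and their product is $-D$. Using also
$e^{\pm p/2}x^2e^{\pm p/2}=xe^{\pm p}x-\frac14e^{\pm p}$, we find
\be
\hat C=(x-\bar x)D(x-\bar x)-\frac D4-\nu^2-\frac14
-s^2(e^p-1)-s'^2(e^{-p}-1).
\ee
On each half-line $\bar x$ is removed by the phase $e^{-i\int\bar x\,dp}$. We
therefore put
\be
\tilde\psi=|e^p-1|^{-ic}\,|1-e^{-p}|^{ic'}\,D^{-1/2}\,\chi .
\label{sub}
\ee
Since $\partial_p^2D^{1/2}=\frac14D^{1/2}$ for $p\neq0$, the wave equation
becomes
\be
\partial_p^2\chi+\left[\frac{\nu^2+\frac14}{4\sinh^2(p/2)}
+\frac{s^2}{1-e^{-p}}+\frac{s'^2}{1-e^{p}}\right]\chi=0 .
\label{ode}
\ee
For $c=c'$, (\ref{C}) would be the constraint of a particle in
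Jackiw--Teitelboim gravity, a theory known to be solvable through its
$SL(2,\mathbb R)$ symmetry \cite{sl2}. Equations (\ref{sub}) and (\ref{ode})
show that the full black hole differs from that case only by a phase and by the
shift $\mu^2\to\mu^2-\delta^2$. This is why no throat approximation is needed.

\section*{Emission Rate}

We first take $m>0$, $0<|Q|<M$ and $0<|Q'|<M'$. The limiting cases follow by
continuity, and $M'<|Q'|$ is treated in the next section.

The point $p=0$ is a regular singular point of (\ref{wave}), with exponents
$-\frac12-i(\delta\pm\nu)$. These are not integers. Hence a solution on either
half-line, extended by zero, solves (\ref{wave}) as a distribution, and no
solution is supported at $p=0$. There are thus four independent solutions.

To interpret them we need the norm. At fixed $M'$ the operator $\hat C$ is
linear in $\omega$, with coefficient $-\mathcal G/\lambda$, where
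$\mathcal G=e^{p/2}xe^{p/2}-x$. Replacing $\omega$ by $i\partial_v$ shows that
the conserved Klein--Gordon norm is $\langle\psi|\mathcal G|\psi\rangle$. Its
current along $p$ is a positive constant times
${\rm Im}(\chi^*\partial_p\chi)$, and its sign for an asymptotic wave is that of
$x(e^p-1)$. From (\ref{sub}) and (\ref{ode}) the asymptotic waves are as
follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcccc}
\hline
region & $\chi$ & position & size of current & sign of norm\\
\hline
$p\to+\infty$ & $e^{\mp isp}$ & $x=\rho_\pm$ & $s$ & $+$\\
$p\to-\infty$ & $e^{\mp is'p}$ & $x=\rho'_\pm$ & $s'$ & $-$\\
$p\to0$, either side & $|p|^{\frac12\pm i\nu}$ & $x=(\delta\mp\nu)/p$
& $\nu$ & $+$\\
\hline
\end{tabular}
\end{center}
In each row the upper sign is incoming and the lower sign is outgoing. Indeed,
(\ref{eom}) and $\dot p=-\Lambda\partial_xC$ give, row by row,
\be
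\frac{d|p|}{dv}=\mp\frac{2\lambda s}{\rho_\pm},\qquad
\frac{d|p|}{dv'}=\mp\frac{2\lambda s'}{\rho'_\pm},\qquad
\frac{d\ln|x|}{dv}=\mp\frac{2\lambda\nu}{\delta\mp\nu}.
\ee
At the outer horizon the sign of $p$ is the sign of the frequency seen in free
fall. The vacuum of the two incoming horizon waves is therefore the usual
regular state, expressed as in \cite{dr}. Only one incoming wave has negative
norm, the one at $\rho_+'$. It represents the partner of the Hawking quantum.

Let $j=\pm$ be the sign of $p$, and put $z=e^{-|p|}$. Take $(a,b)=(s,s')$ for
$j=+$ and $(a,b)=(-s',s)$ for $j=-$, so that the incoming horizon wave is
$z^{ia}$ in both cases. Equation (\ref{ode}) reads
\be
(z\partial_z)^2\chi+\left[\frac{(\nu^2+\frac14)\,z}{(1-z)^2}
+\frac{a^2-b^2z}{1-z}\right]\chi=0 .
\ee
It has three regular singular points, with exponents $\pm ia$ at $0$,
$\frac12\pm i\nu$ at $1$ and $\pm ib$ at $\infty$. With $h=\frac12-i\nu$, the
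solution that behaves as $|p|^h$ near $p=0$ is
\be
\chi_\nu=z^{ia}(1-z)^h\,{}_2F_1(h+ia+ib,\,h+ia-ib;\,2h;\,1-z).
\ee
By Gauss's connection formula, the coefficient of $z^{ia}$ in $\chi_\nu$ as
$z\to0$ is
\be
J_\nu=\frac{\Gamma(2h)\,\Gamma(-2ia)}{\Gamma(h-ia-ib)\,\Gamma(h-ia+ib)} .
\label{J}
\ee
The general solution on the half-line is
$\chi=\nu^{-1/2}(X_j^{\rm out}\chi_\nu+X_j^{\rm in}\chi_{-\nu})$. Its incoming
horizon amplitude, normalized to unit current, is
$H_j=\sqrt{|a|/\nu}\,(J_\nu X_j^{\rm out}+J_{-\nu}X_j^{\rm in})$. Thus
\be
X_j^{\rm out}=t_jH_j+R_jX_j^{\rm in},\qquad
t_j=\frac{\sqrt{\nu/|a|}}{J_\nu},\qquad R_j=-\frac{J_{-\nu}}{J_\nu}.
\label{half}
\ee
The identities $|\Gamma(1+iy)|^2=\pi y/\sinh\pi y$ and
$|\Gamma(\frac12+iy)|^2=\pi/\cosh\pi y$ give
\begin{align}
|t_j|^2&=\frac{\sinh2\pi\nu\,\sinh2\pi|a|}
{\cosh\pi(\eta+\nu)\cosh\pi(\sigma+j\nu)},\label{t}\\
|R_j|^2&=1-j|t_j|^2,\qquad
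\frac{R_+}{R_-}=\frac{\cosh\pi(\sigma-\nu)}{\cosh\pi(\sigma+\nu)} .
\label{R}
\end{align}

We next return to position space,
$\psi(x)=(2\pi)^{-1/2}\int e^{ipx}\tilde\psi\,dp$. The function $\tilde\psi$ is
smooth for $p\neq0$ and decays exponentially with all its derivatives. So
$\psi$ is smooth on the whole real line, and its behavior at large $|x|$ is
fixed by the singular terms at $p=0$. For $x\to k\infty$, with $k=\pm$, their
Fourier transforms give
\be
\psi=\frac{1}{\sqrt{\nu|x|}}\Big(Y_k^{\rm out}|x|^{i(\delta+\nu)}
+Y_k^{\rm in}|x|^{i(\delta-\nu)}\Big)+O(|x|^{-3/2}).
\label{far}
\ee
Here $Y^{\rm out}=W(\delta+\nu)X^{\rm out}$ and
$Y^{\rm in}=W(\delta-\nu)X^{\rm in}$, with the unitary matrix
\be
W_{kj}(u)=\frac{\Gamma(\frac12-iu)}{\sqrt{2\pi}}\,
e^{kj\pi(u/2+i/4)},\qquad |W_{kj}(u)|^2=\frac1{1+e^{-2\pi kju}} .
\label{W}
\ee
The end $k=+$ is the exterior infinity, and $k=-$ lies behind the singularity.
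At the exterior infinity $v\simeq t+r$, so $e^{-i\omega v}\psi$ consists of the
waves $e^{\phi}\exp(-i\omega t\pm i\sqrt{\omega^2-m^2}\,r)$, as it should.
Combining (\ref{half}) and (\ref{W}) we obtain
\begin{align}
Y_k^{\rm out}&=\sum_jW_{kj}(\delta+\nu)\,t_jH_j+\sum_lU_{kl}Y_l^{\rm in},
\label{S}\\
U&=W(\delta+\nu)\,{\rm diag}(R_+,R_-)\,W(\delta-\nu)^\dagger .
\label{U}
\end{align}

In the quantized field $H_-$ becomes a creation operator, while $H_+$ and
$Y^{\rm in}_\pm$ become annihilation operators. The Bogoliubov coefficients of
the escaping mode $Y_+^{\rm out}$ are $\alpha=W_{++}(\delta+\nu)\,t_+$ and
$\beta=W_{+-}(\delta+\nu)\,t_-$. By (\ref{R}) they satisfy
$|\alpha|^2-|\beta|^2+|U_{++}|^2+|U_{+-}|^2=1$, so the commutation relation is
preserved. In the incoming vacuum the number of quanta emitted per unit time in
the range $d\omega$ is $n\,d\omega/2\pi$, with $n=|\beta|^2$. Equations
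(\ref{t}) and (\ref{W}) now give our main result:
\be
\boxed{\;n(\omega)=\frac{2\,\sinh2\pi\nu\;\sinh2\pi s'}
{\big(1+e^{2\pi(\delta+\nu)}\big)\big[\cosh2\pi s+\cosh2\pi(s'-\nu)\big]}\;}
\label{main}
\ee
where $2\lambda s'=\sqrt{(M-\omega)^2-(Q-q)^2}$.

To compare with the tunneling method, we factor out the exponentials:
\be
n=e^{S'_+-S_+}\,
\frac{\big(1-e^{-4\pi\nu}\big)\big(1-e^{S'_--S'_+}\big)}
{\big(1+e^{-2\pi(\delta+\nu)}\big)\big(1+e^{-2\pi(\eta+\nu)}\big)
\big(1+e^{-2\pi(\sigma-\nu)}\big)} .
\label{tunnel}
\ee
The rate of \cite{vagenas} is thus a strict upper bound on $n$. For neutral
quanta $\eta>0$ and $\sigma-\nu\geq\sigma-\delta=\rho_+'-\rho_->0$, so the five
exponents in the fraction are negative. They all scale as $1/\hbar$. The
tunneling factor therefore receives no correction at any finite order in
$\hbar$, and the fraction is invisible in the WKB expansion.

The background is fixed in the limit $s,s'\to\infty$ at constant $\delta$,
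$\nu$ and $\eta$. Then $2\pi(\delta+\eta)\to(\omega-q\Phi_H)/T_H$, where
$\Phi_H=Q/2\lambda\rho_+$ is the potential of the horizon, and
\be
n\to\frac{\sinh2\pi\nu\,\sinh\pi(\delta+\eta)}
{\cosh\pi(\delta+\nu)\cosh\pi(\eta+\nu)}\;
\frac1{e^{(\omega-q\Phi_H)/T_H}-1}.
\label{fixed}
\ee
This is Hawking's spectrum with the full greybody factor. The first fraction
equals $1-|R|^2$, where $|R|^2$ is the reflection probability in equation (70)
of \cite{grs}, with the parameters $(s,m,\bar m)$ used there read as
$(\nu,\delta,\eta)$.

The throat limit for $q=m=0$ is $Q\to\infty$ at constant $s$ and $s'$. Then
$s^2\simeq Q(M-Q)/2\lambda^2$ and $\nu=\delta=(s^2-s'^2)/(c+c')\to0$, so that
\be
n\simeq\frac{2\pi\nu\,\sinh2\pi s'}{\cosh2\pi s+\cosh2\pi s'}
=\frac{\omega}{2\pi\lambda}\,\sinh(2\pi s')
\prod_{\pm,\pm}\Gamma\big(\tfrac12\pm is\pm is'\big).
\label{throat}
\ee
In the Schwarzian theory the rate of emission through an operator of dimension
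$\Delta$ is $\sinh(2\pi s')\prod\Gamma(\Delta\pm is\pm is')$ times a coupling
that depends only on $\omega$ \cite{mtv,bipu}. Our field has
$\Delta=\frac12+m/2\lambda$ in the throat, as one reads from $h$ at
$\omega=0$. So (\ref{throat}) is the Schwarzian rate, to all orders in the
Schwarzian coupling. The normalizations also agree, since both are fixed by
(\ref{fixed}) at large $s$ and $s'$. For $m>0$ nothing escapes in this limit,
but (\ref{J}) with $h=\Delta$ and $j=-$ still gives the Schwarzian spectral
function,
$1/(s'|J|^2)=\frac2\pi\sinh(2\pi s')\prod\Gamma(\Delta\pm is\pm is')/\Gamma(2\Delta)^2$.

The effective Boltzmann factor of \cite{kw2}, which the tunneling exponential
approximates, is $\mathcal B=|\beta/\alpha|^2$. Using (\ref{t}), (\ref{W}) and
$e^{S_+}-e^{S_-}=2e^{2\pi c}\sinh2\pi s$, we find
\be
\mathcal B=\frac{e^{S'_+}-e^{S'_-}}{e^{S_+}-e^{S_-}}
\left[1-\frac{\varepsilon}{1+e^{-2\pi(\sigma-\nu)}}\right],\qquad
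\varepsilon=2e^{-2\pi\sigma}\sinh2\pi\nu .
\label{B}
\ee
For neutral quanta $\varepsilon$ is uniformly small. Let $\rho_0=|Q|/2\lambda$,
so that $S_0=2\pi\rho_0$ is the extremal entropy, and let $y=\rho_0-\rho_-$.
Since $\rho_+\rho_-=\rho_0^2$ and $\rho_+'\geq c'\geq\rho_0$, we have
\be
\sigma-\nu\geq\rho_+'-\rho_-\geq y,\qquad
\nu\leq\delta\leq c-\rho_0=\frac{y^2}{2\rho_-}.
\ee
Now $\varepsilon=e^{-2\pi(\sigma-\nu)}(1-e^{-4\pi\nu})$. If $y\leq\rho_0/2$,
this is at most $4\pi y^2e^{-2\pi y}/\rho_0$, which is largest at $y=1/\pi$. If
$y>\rho_0/2$, it is at most $e^{-S_0/2}\leq2/(eS_0)$. In both cases
\be
\varepsilon\leq\frac{8}{e^2S_0}<\frac{1.1}{S_0}\qquad(q=0).
\label{eps}
\ee
To this relative accuracy, for every mass and every emitted energy,
$\mathcal B$ is the ratio of final to initial values of the density of states
$e^{S_+}-e^{S_-}$. A density of this form has been attributed to a complex
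saddle of the Euclidean path integral that ends on the inner horizon
\cite{inner}. Here it comes out of Lorentzian scattering, with no density of
states assumed.

The same parameter controls the influence of the region behind the singularity.
Suppose that waves sent there return with amplitude $\gamma$, where
$|\gamma|\leq1$. Then $Y_-^{\rm in}=\gamma Y_-^{\rm out}$, plus a vacuum mode of
positive norm if $|\gamma|<1$. Solving (\ref{S}) replaces $\beta$ by
\be
\beta_\gamma=\beta\left[1+\frac{W_{--}(\delta+\nu)}{W_{+-}(\delta+\nu)}\,
\frac{\gamma\,U_{+-}}{1-\gamma\,U_{--}}\right].
\ee
The ratio of the $W$'s has modulus $e^{\pi(\delta+\nu)}$. From (\ref{R}) and
(\ref{U}),
\be
\left|\frac{U_{+-}}{U_{--}}\right|
=\left|\frac{e^{\pi\nu}R_+-e^{-\pi\nu}R_-}{e^{-\pi\delta}R_++e^{\pi\delta}R_-}\right|
=\frac{\sinh2\pi\nu}{e^{2\pi\sigma}\cosh\pi(\delta+\nu)+\cosh\pi(\delta-\nu)},
\ee
which is at most $\varepsilon\,e^{-\pi(\delta+\nu)}$. Therefore
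\be
\left|\frac{\beta_\gamma}{\beta}-1\right|\leq
\varepsilon\,\frac{|\gamma\,U_{--}|}{|1-\gamma\,U_{--}|}.
\label{robust}
\ee
The neutral spectrum changes by a relative amount $O(1/S_0)$, provided the
round-trip amplitude $\gamma U_{--}$ stays away from $1$. This proviso can fail
for a perfect mirror at low frequency, where $|U_{--}|\to1$.

\section*{Extremal Black Hole}

Consider first an emission that would leave a naked singularity. If
$|M'|\leq|Q'|$, then $s'^2\leq0$ and (\ref{ode}) has no traveling wave at
$p\to-\infty$. As for any closed channel we keep the bounded solution, which is
real and carries no current, so the amplitude $H_-$ is absent. If $M'<-|Q'|$,
the waves exist but $\rho'_\pm<0$, so their norm is positive. In neither case
is there an incoming wave of negative norm, and no pairs are created:
\be
n(\omega)=0\qquad\text{for}\qquad M-\omega\leq|Q-q| .
\label{censor}
\ee
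This holds for every $\gamma$. Kraus and Wilczek \cite{kw2} argued for such a
censorship in four dimensions from the absence of a saddle point. In the
present model it is exact.

Now let $q=0$ and $Q>0$. The temperature of \cite{vagenas} is defined by
equating the Boltzmann factor with $e^{-\omega/T}$. If the terms $e^{S_-}$,
$e^{S_-'}$ and $\varepsilon$ are dropped from (\ref{B}), the endpoint
$\omega=M-Q$ gives
\be
T=\frac{\lambda}{\pi}\,\frac{M-Q}{M-Q+\sqrt{M^2-Q^2}},
\label{old}
\ee
which is the extremal temperature reported there. But at the endpoint
$e^{S'_-}$ cancels $e^{S'_+}$. Both $\mathcal B$ and $n$ vanish like
$\sqrt{M-Q-\omega}$, so $T=\omega/\ln(1/\mathcal B)$ tends to zero as an
inverse logarithm. The value (\ref{old}) must be replaced by
\be
T^{extremal}=0 .
\ee

A temperature that depends on the black hole alone is obtained from soft
massless quanta. Expanding (\ref{B}) to first order in $\omega$, with
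$\nu=\delta$ and $\eta\simeq c\,\delta/s$, we find
\be
\frac1{T_0}=\lim_{\omega\to0}\frac{\ln(1/\mathcal B)}{\omega}
=\frac\pi\lambda\Big[2-\tanh2\pi s+\frac cs\coth2\pi s\Big].
\ee
For $s\gg1$ this gives $T_0\simeq T_H$. As $E=M-Q$ goes to zero it gives
$T_0\simeq2E$, so this temperature vanishes as well, and faster than $T_H$. In
the same limit (\ref{main}) becomes $n\simeq2\pi^2\nu s'$, and the luminosity
is
\be
L=\int_0^E\frac{d\omega}{2\pi}\,\omega\,n(\omega)
\simeq\frac{4\pi\sqrt{2Q}}{105\,\lambda^2}\,E^{7/2}.
\ee
The power is the one found in \cite{bipu} for a massless scalar in four
dimensions.

Finally, let the initial black hole be exactly extremal, $M=Q>0$, and let
$|q|\leq Q$. By (\ref{censor}) emission requires $m<\omega<q$. In that range
(\ref{main}) is positive and equals
\be
n=\frac{\sinh2\pi\nu\,\sinh2\pi s'}
{\big(1+e^{2\pi(\delta+\nu)}\big)\cosh^2\pi(s'-\nu)},\qquad
s'=\frac{\sqrt{(q-\omega)(2Q-q-\omega)}}{2\lambda}.
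\label{discharge}
\ee
Hence the extremal black hole is frozen if and only if $q\leq m$. As
$Q\to\infty$, (\ref{discharge}) tends to
$e^{\pi(\nu-\delta)}\sinh2\pi\nu/\cosh\pi(\delta+\nu)$. This is the mean number
of Schwinger pairs in an extremal $AdS_2$ throat \cite{chen}, with $\delta$ as
the charge parameter. For $s'\lesssim\nu$ the parameter $\varepsilon$ need not
be small. In that window below $\omega=q$, whose width is of order $1/Q$, the
rate (\ref{discharge}) does rely on the vacuum condition behind the
singularity.

\section*{Discussion}

We have found the emission spectrum of a self-gravitating quantum from the
two-dimensional charged black hole, for all values of the parameters. The
tunneling exponential is accurate when the horizons of the remnant are well
separated and the quantum is energetic. The inner horizon contributes with the
opposite sign and removes the rate at extremality. An extremal black hole has
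zero temperature, and it decays only by emitting particles with $q>m$.

For $Q=q=0$ the tunneling method gives no correction to the fixed-background
rate \cite{vagenas}. Equation (\ref{tunnel}) makes this precise. In that case
$\eta=\delta$, $S'_-=0$ and $2\pi(\sigma-\nu)\geq S'_+$, so the relative
difference between (\ref{main}) and (\ref{fixed}) is at most $2e^{-S'_+}$.
Self-gravitation matters for the neutral black hole only when a single quantum
takes almost all of its mass.

We have not bounded the effects that the model omits, and in the full field
theory they may compete with terms of order $1/S_0$. Two facts support the
model where backreaction is strongest. It reproduces the strongly coupled
Schwarzian rate. Also, for neutral quanta (\ref{main}) implies
$n\leq e^{-2\pi\nu}\tanh2\pi\nu\leq\pi\omega/\lambda$, so the radiation is
dilute when $M-|Q|\ll\lambda$. The solution itself rests on $P$ being quadratic
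in the entropy variable $x$. This is not true of the four-dimensional
Reissner--Nordstr\"om black hole, for which the corresponding problem remains
open.

\end{document}
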